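# Metric Dimension is hard for the cyclomatic number and on planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle two open questions on the parameterized complexity of Metric Dimension. First, the problem is W[1]-hard parameterized by the cyclomatic number (feedback edge set number), even combined with the solution size. This answers a question of Eppstein. Second, it is W[2]-complete on planar graphs parameterized by the solution size, and under ETH exhaustive search is optimal up to a constant factor in the exponent. This answers a question of Díaz, Pottonen, Serna and van Leeuwen, and of Hartung and Nichterlein. Both results hold for bipartite graphs of maximum degree three.

## 1. Introduction

A vertex $s$ of a connected graph $G$ *separates* vertices $u,v$ if $d(s,u)\ne d(s,v)$. A set of vertices, called *landmarks*, *resolves* $G$ if every two distinct vertices are separated by some landmark. The minimum size of such a set is $\dim(G)$. Given $G$ and $k$, **Metric Dimension** asks whether $\dim(G)\le k$. We write $n=|V(G)|$, and $c=|E(G)|-n+1$ for the cyclomatic number.

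### Previous results

**Graphs with few cycles.** Epstein, Levin and Woeginger [9] solve the problem in time $n^{O(c)}$. Eppstein [8] proved that it is fixed-parameter tractable (FPT) for the max leaf number, and asked whether it is FPT for $c$. Hardness was known only for smaller parameters:

- It is W[1]-hard for pathwidth (Bonnet and Purohit [3]).
- It is W[1]-hard for feedback vertex set number plus pathwidth (Galby et al. [10], who also list bandwidth as open).
- It is NP-hard at pathwidth 24 (Li and Pilipczuk [14]).

**Planar graphs.** Hartung and Nichterlein [12] proved W[2]-completeness for the parameter $k$ on general subcubic graphs. Díaz et al. [7] proved NP-hardness on planar graphs of maximum degree six. Both papers ask whether the planar problem is FPT for $k$. Recently, Benoit [2] proved NP-hardness on series-parallel graphs of pathwidth at most five. Chakraborty, Ordyniak and Siebertz [5] proved it on planar graphs of pathwidth at most four. In these reductions the number of landmarks grows with the input, so they do not answer the question.

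To my knowledge, both questions have remained open.

### New results

Below, $f$ is an arbitrary computable function and ETH is the Exponential Time Hypothesis.

**Theorem A.** There is a constant $w$ such that the following hold on bipartite subcubic graphs of pathwidth at most $w$.

1. Metric Dimension is W[1]-hard parameterized by $\pi=c+k$. Under ETH it has no $f(\pi)\,n^{o(\pi/\log \pi)}$-time algorithm.
2. It is W[1]-hard parameterized by $\pi=\text{bandwidth}+k$. Under ETH it has no $f(\pi)\,n^{o(\pi)}$-time algorithm.

**Theorem B.** On planar bipartite subcubic graphs, Metric Dimension is W[2]-complete parameterized by $k$. Under ETH it has no $f(k)\,n^{o(k)}$-time algorithm.

Thus, under ETH, the exponent of the algorithm of [9] is optimal up to a logarithmic factor. Theorem A also gives hardness for treewidth plus solution size. Theorem B excludes the $n^{O(\sqrt k)}$ running time that many planar problems admit.

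### Method and credit

The starting point is the proof by Bonnet and Sikora [4] that Graph Motif is W[1]-hard for the max leaf number. There, a solution chooses one *stopping point* on each of a few long paths, one path for each vertex and edge of a pattern graph. The host graph is written in unary along the paths, and consistency is checked by comparing integers. The number of paths therefore depends only on the pattern.

In Theorem A the stopping points are landmarks, and the unary data are lengths of pendant paths, which create no cycles. The main new ingredient makes each landmark read exactly one entry of each of its tables, without disturbing the other landmarks' tables. Theorem B again chooses one point on each of $k$ paths, but stores a two-dimensional table in planar distances.

Several ingredients have precedents. Choosing a number by a landmark on one of two parallel paths is from [10]. Conflicts between vertices of equal depth in different gadgets are also used in [2, 5]. The two oppositely ordered rails in Section 3 are a metric analogue of Kelly's poset construction [13]. Storing a matrix in the distances of a perturbed grid goes back to [1, 11].

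We use the following known hardness results.

- Clique is W[1]-hard and Set Cover is W[2]-hard for the solution size $k$. Under ETH neither has an $f(k)n^{o(k)}$-time algorithm; see [6].
- In Partitioned Subgraph Isomorphism we are given a pattern graph $\Gamma$ without isolated vertices, and a host graph partitioned into classes $V_a$, $a\in V(\Gamma)$. We must choose one vertex per class so that every edge of $\Gamma$ maps to an edge. This is W[1]-hard for $h=|E(\Gamma)|$, and under ETH it has no $f(h)n^{o(h/\log h)}$-time algorithm (Marx [15]).

## 2. Tools

A set *identifies* a vertex if it separates that vertex from every other vertex.

**Observation 1.** If two landmarks $s,s'$ are joined by a unique shortest path, they identify every vertex of that path.

Indeed, the vertices of the path are those with $d(s,v)+d(v,s')=d(s,s')$, and $s$ separates them from each other.

The next lemma uses the standard twin-leaf gadget to prescribe a set $Z$ of landmarks, which we call *pins*.

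**Lemma 2.** Let $Z\subseteq V(G)$ with $|Z|\ge2$. Form $G^Z$ by adding, for each $z\in Z$, a new neighbor $z^\circ$ of $z$ and two leaves $z',z''$ adjacent to $z^\circ$. Then $\dim(G^Z)\le |Z|+k$ if and only if $Z\cup S$ resolves $G$ for some $S$ with $|S|\le k$.

*Proof.* A resolving set of $G^Z$ contains $z'$ or $z''$ for every $z\in Z$. Replacing each new vertex in it by the corresponding $z$ does not change which pairs of $G$ are separated. This gives one direction.

Conversely, suppose $Z\cup S$ resolves $G$. Then $S\cup\{z':z\in Z\}$ separates all pairs of $G$. The only vertex at distance 1 from $z'$ is $z^\circ$. The only vertices at distance 2 from $z'$ are $z$ and $z''$, and they are separated by $y'$ for any other $y\in Z$. So the new vertices are identified. ∎

Let $K$ be a finite subgraph of the grid on $\{0,\dots,X\}\times\mathbb Z_{\ge0}$ that contains the whole row $y=0$, called the *ground*. We call $K$ *supported* if every vertex above the ground either has an edge going down, or lies on a horizontal path both of whose ends have edges going down. By induction on $y$,
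$$d_K((0,0),(x,y))=x+y,\qquad d_K((X,0),(x,y))=X-x+y .$$
Hence the two ends of the ground resolve $K$. If $K$ has height $Y$, its diameter is at most $X+2Y$: join two vertices through the better of the two ends.

## 3. Proof of Theorem A

### 3.1 Interval systems

An *interval system* consists of an even integer $L\ge4$, variables $p_1,\dots,p_k$ ($k\ge2$) with domain $I=\{2,\dots,L-2\}$, and $m$ constraints. Put
$$q_i^+=p_i,\qquad q_i^-=L-p_i.$$
A constraint is a tuple $(i,j,\varepsilon,\delta,\ell)$, where $i\ne j$, $\varepsilon\in\{+,-\}$, $\delta$ is an integer with $|\delta|\le L$, and $\ell:I\to\{0,\dots,2L\}$ is a table. It requires
$$q_j^\varepsilon+\delta\notin[\,q_i^\varepsilon,\ q_i^\varepsilon+\ell(q_i^\varepsilon)\,].$$
A *solution* gives the variables pairwise distinct values satisfying all constraints. The system is *thin* if every table has at most one nonzero entry.

**Proposition 3.** From an interval system one can construct, in time polynomial in $k+m+L$, a bipartite subcubic graph that has metric dimension at most $k+4$ if and only if the system has a solution. The graph has pathwidth $O(1)$ and cyclomatic number $O(k+m)$. If the system is thin, the graph has bandwidth $O(k)$.

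We first deduce the theorem.

*Proof of Theorem A(1).* For any $\psi:I\to\{2,\dots,L\}$, the constraint with $\delta=L$ and $\ell(x)=\psi(x)+L-x-1$ says exactly that $q_j^\varepsilon\ge\psi(q_i^\varepsilon)$.

Take an instance of Partitioned Subgraph Isomorphism with $h$ pattern edges. Number the vertices and edges of the host by distinct elements of $I$, with $L$ linear in the size of the host. Introduce one variable for each vertex and each edge of $\Gamma$.

For each pattern edge $e=ab$ and each of its ends $a$, impose
$$q_a^+\ge\psi^+(q_e^+),\qquad q_a^-\ge\psi^-(q_e^-),$$
with the following tables. If $x$ numbers a host edge between $V_a$ and $V_b$ whose end in $V_a$ has number $y$, put $\psi^+(x)=y$ and $\psi^-(L-x)=L-y$. All other entries are $L$.

These two constraints say that $p_e$ numbers an edge between $V_a$ and $V_b$, and that $p_a$ numbers its end in $V_a$. Distinctness of the values is then automatic. So the system is equivalent to the instance. It has at most $3h$ variables and $4h$ constraints, and Proposition 3 applies. ∎

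*Proof of Theorem A(2).* Take a Clique instance on $\{1,\dots,N\}$ with parameter $k$. Give vertex $v$ the label $a_v=2N^2v+v^2$. Since $|u^2-v^2|<N^2$, a nonzero difference $a_u-a_v$ determines $u-v$, then $u+v$, and hence $(u,v)$. Choose $L=O(N^3)$ so that all labels lie in $I$, and take $k$ variables.

For every $i$ and every non-label $x\in I$, forbid $p_i=x$. To do so, use any $j\ne i$, $\varepsilon=+$, $\delta=L$, and the table that is $2L$ at $x$ and zero elsewhere.

For all $i\ne j$ and all distinct nonadjacent $u,v$, forbid $p_i-p_j=a_u-a_v$. To do so, use $\varepsilon=+$, $\delta=a_u-a_v$ and the zero table.

This system is thin, and its solutions are the ordered $k$-cliques. Apply Proposition 3. ∎

### 3.2 The construction

We build a graph $G$ from three kinds of *pieces*, joined by long paths called *wires*. Throughout, $i\in[k]$, $\varepsilon\in\{+,-\}$ and $\rho\in\{1,2\}$.

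**Selectors.** The selector $C_i$ contains a path with positions $0,\dots,L$, from $t_i^-$ to $t_i^+$. Positions $1$ and $L-1$ are also joined by a second path of length $L-2$. Thus each position in $I$ occurs twice, once on each of two parallel paths. Each $t_i^\varepsilon$ has an additional neighbor $e_i^\varepsilon$ in $C_i$.

**Displays.** The display $D_i^\varepsilon$ is a supported graph. Its ground runs from $f_i^\varepsilon=(0,0)$ to $b_i^\varepsilon=(2L,0)$. Two vertical paths, the *uprights*, rise from the ground in columns $1$ and $L-1$ to height $5L(m+1)$. A *rung* is a horizontal path between the uprights.

For each $\gamma\in[m]$, if the $\gamma$-th constraint is $(i,j,\varepsilon,\delta,\ell)$, we add:

- to $D_i^\varepsilon$, a rung at height $5L\gamma$, with a vertical *leg* of length $\ell(x)$ rising from it in each column $x\in I$;
- to $D_j^\varepsilon$, a rung at height $5L\gamma+\delta$.

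No leg reaches another rung. Every vertex $(x,y)$ on a rung or leg of constraint $\gamma$ satisfies
$$5L\gamma-L<x+y<5L\gamma+3L. \tag{1}$$
These ranges are disjoint from each other and from $[0,2L]$.

**Rails.** Put
$$\tau_1(i)=2iL,\qquad \tau_2(i)=(2(k-i)+1)L.$$
The rail $R_\rho^\varepsilon$ is a path with positions $0,\dots,\max_i\tau_\rho(i)+L$. Its vertex at position 0 is $r_\rho^\varepsilon$. These four vertices form the set $Z$ of pins.

**Wires.** Put $\sigma=(2k+1)L$ and $W=20\sigma$. For all values of the indices, add the following paths with new inner vertices.

| Wire | Ends | Length |
|---|---|---|
| feed | $e_i^\varepsilon$ and position $\tau_\rho(i)+L$ of $R_\rho^\varepsilon$ | $W+\tau_\rho(i)+L-1$ |
| tap | $f_i^\varepsilon$ and position $\tau_\rho(i)$ of $R_\rho^\varepsilon$ | $W-\tau_\rho(i)$ |
| bridge | $r_\rho^+$ and $r_\rho^-$ | $W$ |
| back wire | $t_i^{-\varepsilon}$ and $b_i^\varepsilon$ | $2W-L$ |

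The graph of Proposition 3 is $G^Z$.

Exchanging the two parallel paths of $C_i$ is an automorphism of $G$ that fixes all other vertices. So every resolving set contains an inner vertex of one of these paths. By Lemma 2, it suffices to consider sets $Z\cup S$ with $S=\{s_1,\dots,s_k\}$, where $s_i\in C_i$ has some position $p_i\in I$. Fix such a set. Then
$$d(s_i,t_i^{-\varepsilon})=q_i^\varepsilon,\qquad d(s_i,t_i^\varepsilon)=L-q_i^\varepsilon.$$

The lengths are chosen so that $s_i$ reaches the displays of other variables from their left corners, but its own displays from their right corners. The two resulting distance formulas agree in exactly one column.

### 3.3 Distances

Put $A_\rho(i)=W+2\tau_\rho(i)+2L$. Note that $A_1(i)\ne A_2(i)$, since $\tau_1(i)/L$ is even and $\tau_2(i)/L$ is odd.

**Lemma 4.**

- (a) $d(r_\rho^\varepsilon,t_i^\varepsilon)=A_\rho(i)$ and $d(r_\rho^{\varepsilon},t_i^{-\varepsilon})=A_\rho(i)+L$.
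- (b) $d(r_\rho^\varepsilon,f_i^\varepsilon)=W$ and $d(r_\rho^{-\varepsilon},f_i^\varepsilon)=2W$.
- (c) The shortest path from $s_i$ to $r_\rho^\varepsilon$ is unique and uses the feed between them. Each bridge is the unique shortest path between its ends.
- (d) The shortest $r_1^\varepsilon$–$r_2^\varepsilon$ paths are the $k$ paths of length $2W$ that use the two taps at some $f_i^\varepsilon$.
- (e) For $j\ne i$, $d(s_i,f_j^\varepsilon)=2W+L-q_i^\varepsilon$, whereas $d(s_i,f_i^\varepsilon)=2W+L+q_i^\varepsilon$.
- (f) For $j\ne i$, every vertex of $C_j$ is at distance more than $2W$ from $s_i$.

*Proof.* A path whose ends lie in pieces traverses wires completely. Give back wires cost 2 and all other wires cost 1. A path of cost $\mu$ has length at least $\mu(W-\sigma)$. So if two such vertices are joined by a path of length at most $\mu W+4\sigma$, where $\mu\le2$, then all shortest paths between them have cost at most $\mu$. It therefore suffices to list the paths of cost 1 or 2, as appropriate.

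For (a), (c) and the first part of (b), only one wire of cost 1 joins the two pieces in question. The claims follow by adding lengths. For the second part of (b), the only route of cost at most 2 is a bridge followed by a tap.

For (d), a route of cost 2 uses two taps or two feeds. With two taps it has length $2W$. With two feeds it has length $A_1(i)+A_2(i)-2>2W$.

For (e), the shortest route from $s_i$ to $f_j^\varepsilon$ through a feed, the rail $R_\rho^\varepsilon$ and a tap has length
$$(L-q_i^\varepsilon)+(W+\tau_\rho(i)+L)+|\tau_\rho(i)+L-\tau_\rho(j)|+(W-\tau_\rho(j)),$$
which equals
$$2W+L-q_i^\varepsilon+2\max\{0,\ \tau_\rho(i)+L-\tau_\rho(j)\}.$$
If $j\ne i$, there is no other kind of route of cost 2. The last term vanishes for $\rho=1$ when $j>i$, and for $\rho=2$ when $j<i$. If $j=i$, the length is $2W+3L-q_i^\varepsilon$. In this case the only other route of cost 2 uses the back wire and the display. It has length $q_i^\varepsilon+2W+L$, which is smaller.

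For (f), a path between distinct selectors either uses two feeds, each longer than $W$, or has cost at least 3. ∎

The *branch* $B_i^\varepsilon$ is the union of $D_i^\varepsilon$ and its back wire. It meets the rest of $G$ only at $t_i^{-\varepsilon}$ and $f_i^\varepsilon$. For $v\in B_i^\varepsilon$, let $\beta(v)$ and $\phi(v)$ be its distances inside the branch from $t_i^{-\varepsilon}$ and from $f_i^\varepsilon$, respectively. Lemma 4 gives
$$d(r_\rho^\varepsilon,v)=\min\{A_\rho(i)+L+\beta(v),\ W+\phi(v)\},\tag{2}$$
$$d(r_\rho^{-\varepsilon},v)=\min\{A_\rho(i)+\beta(v),\ 2W+\phi(v)\},\tag{3}$$
$$d(s_i,v)=q_i^\varepsilon+\beta(v).\tag{4}$$
For (4), note that $d(s_i,f_i^\varepsilon)=q_i^\varepsilon+\beta(f_i^\varepsilon)$, so entering through $f_i^\varepsilon$ does not help.

For $v=(x,y)\in D_i^\varepsilon$ we have $\phi(v)=x+y$ and $\beta(v)=2W+L-x+y\ge\phi(v)+2W-3L$. With Lemma 4(e,f), this yields
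$$\begin{aligned}
d(r_\rho^\varepsilon,v)&=W+\phi(v),\\
d(r_\rho^{-\varepsilon},v)&=2W+\phi(v),\\
d(s_j,v)&=2W+L-q_j^\varepsilon+\phi(v)\qquad(j\ne i),\\
d(s_i,v)&=2W+L-q_i^\varepsilon+\phi(v)+2(q_i^\varepsilon-x).
\end{aligned}\tag{5}$$

### 3.4 Correctness

**Lemma 5.** If distinct vertices $u,v$ are not separated by $Z\cup S$, then both lie in displays.

*Proof.* Call the parallel path of $C_i$ that avoids $s_i$ the *spare path*. By Observation 1 and Lemma 4(c), all vertices of rails, feeds and bridges are identified. So are all selector vertices except possibly the inner vertices of spare paths.

Suppose that $u$ lies on a tap of sign $\varepsilon$. By Lemma 4(d), so does $v$. The distances of $u$ from $r_1^\varepsilon$ and $r_2^\varepsilon$ sum to $2W$, so we can choose $\rho$ with
$$h:=d(r_\rho^\varepsilon,u)=d(r_\rho^\varepsilon,v)\le W.$$
Then $u$ and $v$ lie on the taps from $R_\rho^\varepsilon$ to $f_i^\varepsilon$ and $f_j^\varepsilon$, for some $i\ne j$. Exchanging $u$ and $v$ if necessary, assume $\tau_\rho(i)<\tau_\rho(j)$. The route through this rail gives $d(s_i,v)\le L-q_i^\varepsilon+W+h$. The same bound then holds for $u$. Continuing for $W-h$ steps along the tap of $u$, we get $d(s_i,f_i^\varepsilon)\le 2W+L-q_i^\varepsilon$. This contradicts Lemma 4(e). So all vertices of taps are identified.

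Let $T_i$ be the union of the spare path of $C_i$ and the two branches $B_i^\pm$. Each of $u,v$ lies in one of these sets. Suppose that $u\in T_i$ is not in a display. Then $d(s_i,u)<2W$. By Lemma 4(e,f), all of $T_j$ with $j\ne i$ is at distance more than $2W$ from $s_i$. Hence $v\in T_i$. There are three cases.

*Case 1: one of the two vertices is on the spare path, at position $x$.* Its distances from $r_1^-$ and $r_1^+$ are $A_1(i)+x$ and $A_1(i)+L-x$. They separate it from the other vertices of the spare path. So the second vertex is in a branch. It is within distance $L$ of $s_i$, so it has $1\le\beta\le L$ and $\phi\ge 2W$. By (2) and (3), its distances from $r_1^-$ and $r_1^+$ sum to $2A_1(i)+L+2\beta>2A_1(i)+L$, a contradiction.

*Case 2: both are in the same branch.* By (4), $\beta(u)=\beta(v)$. But $u$ is on the back wire, so no other vertex of the branch has the same value of $\beta$.

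*Case 3: they are in different branches.* Rename them so that $u\in B_i^+$ and $v\in B_i^-$. By (4), $|\beta(u)-\beta(v)|<L$. For both values of $\rho$, equation (3) gives
$$d(r_\rho^+,v)\le A_\rho(i)+\beta(v)<A_\rho(i)+L+\beta(u).$$
So the minimum in (2) for $u$ must be its second term, and
$$W+\phi(u)=\min\{A_\rho(i)+\beta(v),\ 2W+\phi(v)\}\qquad(\rho=1,2).$$
Since $A_1(i)\ne A_2(i)$, this common value is $2W+\phi(v)$. Thus $\phi(u)=\phi(v)+W$. The symmetric argument with $r_1^-,r_2^-$ gives $\phi(v)=\phi(u)+W$, a contradiction. ∎

Now consider two display vertices and apply (5). If their displays have different signs, the pins separate them. If they are in the same display $D_i^\varepsilon$, the pins determine $x+y$ and then $s_i$ determines $x$, so they are separated.

Finally, let $u\in D_i^\varepsilon$ and $v\in D_j^\varepsilon$ with $i\ne j$. By (5), they are unseparated exactly when $\phi(u)=\phi(v)$, $u$ is in column $q_i^\varepsilon$, and $v$ is in column $q_j^\varepsilon$.

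Hence $Z\cup S$ resolves $G$ if and only if, for each $\varepsilon$, the sets
$$E_i^\varepsilon=\{q_i^\varepsilon+y:\ (q_i^\varepsilon,y)\in D_i^\varepsilon\},\qquad i\in[k],$$
are pairwise disjoint.

Column $q_i^\varepsilon$ contains no upright. The ground contributes $q_i^\varepsilon$ to $E_i^\varepsilon$. The $\gamma$-th constraint $(i,j,\varepsilon,\delta,\ell)$ contributes the integer interval $5L\gamma+[q_i^\varepsilon,q_i^\varepsilon+\ell(q_i^\varepsilon)]$ to $E_i^\varepsilon$, and the point $5L\gamma+q_j^\varepsilon+\delta$ to $E_j^\varepsilon$. By (1), contributions of different constraints meet neither each other nor those of the ground. So the sets are disjoint exactly when $p_1,\dots,p_k$ is a solution. With Lemma 2, this proves the equivalence in Proposition 3.

### 3.5 Structure of the graph

**Degree and parity.** By construction $G^Z$ is subcubic. Color selectors and rails by the parity of the position, color the $e_i^\varepsilon$ odd, and color displays by the parity of $x+y$. Feeds have odd length and ends of different colors. All other wires have even length and even ends. So the graph is bipartite.

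**Cyclomatic number.** Deleting one edge from each rung, each wire and the cycle of each selector leaves a forest. Hence $c\le 2m+11k+2$.

**Pathwidth.** A display has bounded pathwidth: sweep the two uprights upward together, and sweep each rung with its legs while its two ends are in the bag.

Let $X_i$ be the set of eight rail vertices at which the feeds and taps of index $i$ end. Consider the sequence of bags $Z\cup X_i\cup X_{i+1}$ for $1\le i<k$. Each rail meets $X_1,\dots,X_k$ in increasing or decreasing order. So each component of $G^Z-(Z\cup\bigcup_i X_i)$ has all its neighbors in one bag. After deleting a bounded number of further vertices, such a component is a disjoint union of paths and subgraphs of displays, so it has bounded pathwidth. Inserting its decomposition at the appropriate bag gives pathwidth $O(1)$.

**Bandwidth.** Suppose the system is thin, and order the vertices by distance from $r_1^+$. By (1) and (5), each display has at most four vertices at any given distance. The rest of the graph consists of $O(k)$ vertices and $O(k)$ paths whose inner vertices have degree two and differ from $r_1^+$. Each such path has at most two vertices at any given distance. So every distance level has size $O(k)$, and the ordering has bandwidth $O(k)$.

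This proves Proposition 3 and Theorem A. ∎

## 4. Proof of Theorem B

Membership in W[2] is known [12]. We reduce from Set Cover with universe $[N]$, sets $F_1,\dots,F_m$ and budget $k$. The resulting graph will have metric dimension at most $k+6$ exactly when $k$ sets cover $[N]$.

Put $M=k(2m+1)$ and split $[M]$ into $k$ *blocks* of $2m+1$ consecutive indices. Define $S_1,\dots,S_M$ so that each block reads
$$\emptyset,\ F_1,\ \emptyset,\ F_2,\ \dots,\ \emptyset,\ F_m,\ \emptyset .$$
Then $S_1=S_M=\emptyset$, and of any two consecutive sets at least one is empty.

A landmark that chooses index $j$ will have two competing routes to a test for element $t$, one through a lower network and one through an upper network. The upper route will be shorter exactly when $t\in S_j$.

### 4.1 Storing a matrix in a supported graph

Put $X=3(M+N)$ and $Y=6MN+4$. Given $\nu:[M]\times[N]\to\{0,3\}$, define
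$$\xi(s,t)=3(M+t-s),\qquad \eta(s,t)=6(M+1-s)(N+1-t)+\nu(s,t).$$
The function $\eta$ is strictly decreasing in each argument, and $0<\eta<Y$.

The *cap* $K(\nu)$ is the following subgraph of the grid.

1. Take the ground from $(0,0)$ to $(X,0)$.
2. For each $(s,t)$, take the *shelf* $T(s,t)$: the horizontal path at height $\eta(s,t)$ from column $\xi(s,t)-2$ to column $\xi(s,t)+2$.
3. From each end of each shelf, drop a vertical path until it meets another shelf or the ground.
4. Raise a vertical path to height $Y$ from each $T(s,1)$ in column $\xi(s,1)-1$. Its top is *source* $s$.
5. Raise a vertical path to height $Y$ from each $T(1,t)$ in column $\xi(1,t)+1$. Its top is *sink* $t$.
6. Raise a vertical path to height $Y$ from each end of the ground.

Among the shelves meeting a given column, $t-s$ takes one value or two consecutive values. Their indices therefore form a chain in the product order, along which the height strictly decreases. This has the following consequences.

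- The shelves are pairwise disjoint.
- The left end of $T(s,t)$ drops onto $T(s+1,t)$, one step right of its center, or onto the ground if $s=M$.
- The right end of $T(s,t)$ drops onto $T(s,t+1)$, one step left of its center, or onto the ground if $t=N$.
- The paths in steps 4 and 5 start on the highest shelf of their column.

So $K(\nu)$ is subcubic and supported. Its diameter is at most $\Delta:=X+2Y$. All sources lie to the left of all sinks.

**Lemma 6.** The distance in $K(\nu)$ from source $s$ to sink $t$ is $3(s+t)-4+2(Y-\eta(s,t))$.

*Proof.* The two columns differ by $3(s+t)-4$. The path through
$$T(s,1),\ T(s,2),\ \dots,\ T(s,t),\ T(s-1,t),\ \dots,\ T(1,t)$$
never moves left. It descends to height $\eta(s,t)$ and then ascends, so it has the stated length.

It remains to show that every path has at least $2(Y-\eta(s,t))$ vertical edges. This is clear if the path touches the ground. Otherwise it goes from $T(s,1)$ to $T(1,t)$ through a sequence of shelves, changing one index by one at each step. Define
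$$\Phi(s',t')=\begin{cases}-\eta(s',t')&\text{if } s'\ge s,\\ \eta(s',t')-2\eta(s,t')&\text{if } s'\le s.\end{cases}$$
We claim that at each step $\Phi$ changes, in absolute value, by at most the change of height. This is immediate if $s'$ changes, or if $t'$ changes and $s'\ge s$. For a step between $(s',t')$ and $(s',t'+1)$ with $s'<s$, put
$$a=\eta(s,t')-\eta(s,t'+1),\qquad b=\eta(s',t')-\eta(s',t'+1).$$
Then $a>0$ and $b-a\ge6(s-s')-6\ge0$. The height changes by $b$, and $\Phi$ changes by $|2a-b|\le b$. This proves the claim.

The number of vertical edges is therefore at least
$$(Y-\eta(s,1))+(\Phi(1,t)-\Phi(s,1))+(Y-\eta(1,t))=2(Y-\eta(s,t)).\qquad∎$$

Let $K^\uparrow$ be the cap in which $\nu(j,t)=3$ exactly when $t\in S_j$. Let $K^\downarrow$ be the cap in which $\nu(j,t)=3$ exactly when $t\notin S_j$. Write $\kappa^\uparrow$ and $\kappa^\downarrow$ for their source-to-sink distances. By Lemma 6,
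$$\kappa^\downarrow(j,t)-\kappa^\uparrow(j,t)=\begin{cases}6&\text{if }t\in S_j,\\-6&\text{if }t\notin S_j.\end{cases}\tag{6}$$

### 4.2 The construction

Let $\lambda$ be the least odd integer with $\lambda\ge\Delta+7$. Put $\Lambda=(M+3)\lambda$ and $H=Y+\Lambda$.

**The two halves.** Extend each of the $M+N+2$ vertices of $K^\downarrow$ at height $Y$ upward by a path of length $\Lambda$, called a *cable*. The result is the *lower half*, a supported graph of height $H$. Do the same with $K^\uparrow$ and reflect it by $y\mapsto 2H+1-y$ to obtain the *upper half*.

Join the halves by the vertical edge between heights $H$ and $H+1$ in column $0$, in column $X$, and in each sink column. Call the resulting subgraph of the grid $P$.

In the column of sink $t$, let $w_t$ be the vertex at height $H$ and $v_t$ the vertex at height $H+1$. In the column of source $j$ the halves are not joined. The vertices there at heights $H$ and $H+1$ are the *ports* $p_j^\downarrow$ and $p_j^\uparrow$.

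**The band.** The band $Q$ is a supported graph with its own coordinates $\langle x,y\rangle$. It consists of:

- the ground from $o=\langle0,0\rangle$ to $o'=\langle(M+1)\lambda,0\rangle$;
- for each $j\in[M]$, a *post* from $\langle j\lambda+2,0\rangle$ to $\langle j\lambda+2,2\rangle$;
- for each block, a *spine*, the horizontal path at height 2 from the first post of the block to its last post.

Form $G_0$ from $P$ and $Q$ by the identifications
$$p_j^\uparrow=\langle j\lambda,0\rangle,\qquad
p_j^\downarrow=\begin{cases}\langle j\lambda+1,0\rangle&\text{if $j$ is first in its block},\\ \langle j\lambda+1,2\rangle&\text{otherwise.}\end{cases}$$
Note that $d_Q(p_j^\downarrow,p_j^\uparrow)\le5$.

**Pins and tests.** The set $Z$ of pins consists of
$$a=(0,0),\quad b=(X,0),\quad a'=(0,H),\quad b'=(X,H),\quad o,\quad o'.$$
The following ordered edges $(w,v)$ are called *tests*:

- for each $t\in[N]$, the *element test* $(w_t,v_t)$;
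- for each block, with first index $j$, the *block test* $(\langle j\lambda+2,1\rangle,\langle j\lambda+2,2\rangle)$.

Form $G$ from $G_0$ by attaching a new leaf to $w$ for each test $(w,v)$. The output of the reduction is $(G^Z,k+6)$. It is constructed in polynomial time.

**The graph is subcubic.** Each port has degree one in $P$ and degree two in $Q$. Each pin, and the first vertex of each test, has degree at most two in $G_0$.

**It is bipartite.** Color $P$ and $Q$ by the parity of the coordinate sum. In both colorings, $p_j^\downarrow$ and $p_j^\uparrow$ have different colors, and these colors alternate with $j$, because $3$ and $\lambda$ are odd. So the two colorings agree on the ports, up to exchanging the colors.

**It is planar.** In the drawing of $P$, the open rectangle between heights $H$ and $H+1$, from column 0 to the first sink column, is empty. The ports lie on its top and bottom sides, with indices decreasing from left to right. Draw $Q$ in this rectangle, rotated by a half-turn. The upper ports of $Q$ are accessible from above in the correct order. Its lower ports are accessible from below in the correct order, since each lies either on a spine or on a part of the ground that no spine covers. Attaching trees preserves planarity.

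### 4.3 The pins resolve $G_0$

The band has diameter at most $(M+1)\lambda+4<\Lambda$. A path that leaves $Q$ and returns to it traverses two cables. So distances in $Q$ equal distances in $G_0$.

Ports with indices $j\ne j'$ have distance at least $\lambda|j-j'|-1\ge3|j-j'|+1$ in $Q$. Thus the distance in $Q$ between any two ports is at least their $\ell_1$-distance in the coordinates of $P$. It follows that
$$d(u,v)\ge\|u-v\|_1\qquad\text{for all }u,v\in P.\tag{7}$$
In particular, if $v=(x,y)$ lies in the lower half or is some $v_t$, then
$$d(a,v)=x+y,\qquad d(b,v)=X-x+y.\tag{8}$$

Let $\hat a=(0,2H+1)$ and $\hat b=(X,2H+1)$. The reflected form of (8) holds for $\hat a,\hat b$ on the upper half. Column 0 is a path from $a$ to $\hat a$ whose inner vertices have degree two in $G_0$. So for every $u$ outside this column,
$$d(a',u)=\min\{H+d(a,u),\ H+1+d(\hat a,u)\}.\tag{9}$$
The same holds for $b',b,\hat b$ and column $X$.

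**Lemma 7.** $Z$ resolves $G_0$.

*Proof.* In the lower half, $d(a,v)+d(b,v)=X+2y$. We claim that this sum is at least $X+2H$ for all other vertices. In the upper half this follows from (7). For $v\in Q$, let $p$ and $p'$ be the first ports on shortest paths from $a$ and from $b$ to $v$. The sum is at least $d(a,p)+d(p,p')+d(p',b)$, which is at least $X+2H$ by (7).

Together with (8), this shows that $\{a,b\}$ identifies every vertex of $P$ with $y<H$. By the reflected argument, $\{\hat a,\hat b\}$ identifies every vertex of $P$ with $y>H+1$.

Every vertex of column 0 is within distance $H+1$ of $a'$. The only other such vertex is $(1,0)$, which is already identified, and $a$ separates the vertices of the column from each other. So $Z$ identifies all of column 0, and likewise all of column $X$.

Let $v=(x,y)$ lie outside these two columns, with $y>H+1$. Then
$$1+d(\hat a,v)=x+2H+2-y<x+y\le d(a,v).$$
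So in (9) for $v$, the second term is strictly smaller than the first. If $Z$ does not separate $u$ from $v$, the same is true for $u$, and hence $d(\hat a,u)=d(\hat a,v)$. Likewise $d(\hat b,u)=d(\hat b,v)$. Therefore $u=v$.

The remaining vertices are those of $Q$ and the vertices $w_t,v_t$. The former are at distance less than $\Lambda$ from $o$, and the latter at distance at least $2\Lambda$. The pins $o,o'$ resolve $Q$. By (8), $a$ and $b$ separate the vertices $w_t,v_t$ from each other. ∎

### 4.4 The tests

A vertex $z$ of $G_0$ *passes* the test $(w,v)$ if $d(z,v)<d(z,w)$. Otherwise $d(z,v)=d(z,w)+1$, since $G_0$ is bipartite. Thus $z$ separates $v$ from the leaf of the test exactly when it passes.

If $z$ passes, some shortest $z$–$w$ path ends with the edge $vw$. All vertices before $w$ on that path also pass.

**Lemma 8.**

- (a) The port $p_j^\downarrow$ passes the test of every $t\in S_j$.
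- (b) For each $z\in Q$, the elements whose tests $z$ passes all lie in a single set $S_j$.
- (c) No pin passes an element test.

*Proof.* For $z\in Q$ and $t\in[N]$, put
$$\alpha^\downarrow=\min_j\big(d(z,p_j^\downarrow)+\kappa^\downarrow(j,t)\big),\qquad
\alpha^\uparrow=\min_j\big(d(z,p_j^\uparrow)+\kappa^\uparrow(j,t)\big).$$
Both numbers are at most $(M+1)\lambda+4+\Delta<\Lambda$. So $w_t$ and $v_t$ are at distance less than $3\Lambda$ from $z$. A shortest path to either of them therefore uses exactly two cables: a source cable, and the cable of sink $t$ in the same half. Hence
$$d(z,w_t)=2\Lambda+\min\{\alpha^\downarrow,\alpha^\uparrow+1\},\qquad d(z,v_t)=2\Lambda+\min\{\alpha^\uparrow,\alpha^\downarrow+1\}.$$
So $z$ passes the test of $t$ if and only if $\alpha^\uparrow<\alpha^\downarrow$.

(a) For $z=p_j^\downarrow$, the other lower ports are at distance at least $\lambda>\Delta$, so $\alpha^\downarrow=\kappa^\downarrow(j,t)$. If $t\in S_j$, then (6) gives $\alpha^\uparrow\le5+\kappa^\uparrow(j,t)<\alpha^\downarrow$.

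(b) Suppose $z=\langle x,y\rangle$ passes the test of $t$, and let $j$ attain $\alpha^\uparrow$. If $t\notin S_j$, then (6) gives $\alpha^\downarrow\le\alpha^\uparrow+5-6$, a contradiction. So $t\in S_j$.

For every index $j'$ we have
$$|x-j'\lambda|\le d(z,p_{j'}^\uparrow)\le|x-j'\lambda|+6.$$
The upper bound is clear on the ground and on posts. From a spine, walk toward column $j'\lambda+2$ until the first post, and then use that post and the ground.

By the choice of $j$, and since $\Delta+6<\lambda$, it follows that $|x-j\lambda|<|x-j'\lambda|+\lambda$ for all $j'$. Taking $j'=j\pm1$ gives
$$x<(j+1)\lambda\ \text{ if } j<M,\qquad x>(j-1)\lambda\ \text{ if } j>1.\tag{10}$$
These conditions do not depend on $t$. They allow one index or two consecutive indices, and at most one of the corresponding sets is nonempty.

(c) For $o$ and $o'$, condition (10) forces $j=1$ and $j=M$ respectively, and $S_1=S_M=\emptyset$. For $a$ and $b$, use (8). If sink $t$ is in column $x$, then $d(a',w_t)\le2H+x$, while $d(a',v_t)\ge2H+x+1$ by (7) and (9). The pin $b'$ is symmetric. ∎

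For the $i$-th block, let $U_i$ consist of its spine, the middle vertices of its posts, and the vertices of height greater than $Y$ on the lower cables that end on its spine. The sets $U_1,\dots,U_k$ are pairwise disjoint and contain no pin.

**Lemma 9.** Every vertex of the $i$-th spine passes the $i$-th block test. Every vertex that passes this test lies in $U_i$.

*Proof.* Let the test be $(w,v)$. Distances in $Q$ show that the vertices of the spine pass it, and that the vertices of the ground of $Q$ do not.

Suppose a vertex outside $U_i$ passes. Take a shortest path from it to $w$ that ends with $vw$, and let $z$ be the last vertex of this path outside $U_i$. Then $z$ passes, so it is not on the ground of $Q$. It must therefore be a source of $K^\downarrow$ whose cable ends on the spine. The path from $z$ to $v$ climbs this cable, so it has length at least $\Lambda+\lambda-1$.

On the other hand, the route through the cap and the cable of the first index of the block gives $d(z,w)\le\Delta+\Lambda+2$. This is smaller, a contradiction. ∎

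### 4.5 Correctness

By Lemmas 8 and 9, no pin passes any test. So the leaf of a test $(w,v)$ has the same distances to $Z$ as $v$. Different tests have different vertices $v$. By Lemma 7, the pairs of $G$ that $Z$ does not separate are therefore exactly these pairs, one for each test.

Suppose that $k$ sets cover $[N]$, with repetitions allowed. In the $i$-th block, take the index $j$ holding the $i$-th of these sets, and choose $p_j^\downarrow$. This vertex lies on the $i$-th spine. By Lemmas 8(a) and 9, every test is passed by a chosen vertex. So the chosen vertices and $Z$ resolve $G$.

Conversely, suppose that $Z\cup S$ resolves $G$ and $|S|\le k$. A leaf separates a pair not containing it exactly when its neighbor does. So by Lemma 9, for each $i$ the set $S$ contains a vertex of $U_i$ or the leaf of the $i$-th block test. These $k$ requirements involve disjoint sets, so they account for all of $S$. Replacing leaves by their neighbors, we obtain vertices $z_i\in U_i$ such that every element test is passed by some $z_i$.

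Suppose that $z_i$ is an inner vertex of a lower cable and passes the test of $t$. Take a shortest path from $z_i$ to $w_t$ that ends with $v_tw_t$. From the lower cap, $w_t$ is within distance $\Delta+\Lambda$, while reaching $v_t$ from above takes at least $3\Lambda$ steps. So the path does not descend to the lower cap. It goes through the port above $z_i$, and this port also passes the test. We may therefore replace $z_i$ by that port.

Now all $z_i$ lie in $Q$. By Lemma 8(b), at most $k$ sets of the instance cover $[N]$.

By Lemma 2, $\dim(G^Z)\le k+6$ if and only if the Set Cover instance is positive. The reduction runs in polynomial time and increases the parameter by six. This gives both W[2]-hardness and the ETH lower bound, and proves Theorem B. ∎

## 5. Remaining questions

The graphs of Theorem A are not planar in general, and those of Theorem B have many cycles. The complexity for the parameter $c$ on planar graphs is therefore not settled here. Neither is the logarithmic gap between Theorem A(1) and the $n^{O(c)}$ algorithm.
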